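\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
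\newcommand{\F}{\mathsf F}\newcommand{\R}{\mathsf R}\newcommand{\sL}{\mathsf L}
\newcommand{\T}{\mathsf T}\newcommand{\sC}{\mathsf C}\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}\newcommand{\sM}{\mathsf M}\newcommand{\sU}{\mathsf U}
\newcommand{\sK}{\mathsf K}\newcommand{\sS}{\mathsf S}\newcommand{\sQ}{\mathsf Q}
\newcommand{\sV}{\mathsf V}\newcommand{\sG}{\mathsf G}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbZ}{\mathbb Z}\newcommand{\field}{\mathbf k}
\newcommand{\eps}{\varepsilon}\newcommand{\id}{\mathrm{id}}
\newcommand{\Db}{\mathrm D^b}\newcommand{\Dqc}{\mathrm D_{\mathrm{qc}}}
\newcommand{\tiX}{\tilde X}\newcommand{\lorth}{{}^\perp}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Cod}{Cod}\DeclareMathOperator{\Nbh}{Nbh}
\DeclareMathOperator{\thick}{thick}\DeclareMathOperator{\rk}{rk}

\title[Codomains of arbitrary functors]{Frobenius and Spherical Codomains\\ of Arbitrary Functors}
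\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every exact functor between triangulated categories we attach a thick subcategory of its codomain. If the functor becomes Frobenius, quasi-Frobenius, spherical or a $\bbP^n$-functor on any subcategory containing its image, then ours is the largest such subcategory. The same holds for the invertibility of twists. This removes the condition on the cotwist, and the need for a left adjoint, from a theorem of Hochenegger and Meachan. We also prove their conjectures on the Frobenius codomains of projective spaces and smooth blowups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F\colon\cA\to\cB$ be an exact functor between triangulated categories. If $\F$ has a right adjoint $\R$, then the adjunction gives rise to a cotwist $\sC$ and a twist $\T$:
\[
\sC\to\id_\cA\xra{\eta}\R\F
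\qquad\text{and}\qquad
\F\R\xra{\eps}\id_\cB\to\T .
\]
The usual recipes for building an autoequivalence of $\cB$ out of $\F$ ask for two things:
\begin{enumerate}
\item a condition on the monad $\R\F$, which only sees the image of $\F$;
\item a left adjoint $\sL$ with $\R\simeq\Phi\sL$ for an autoequivalence $\Phi$, which involves all of $\cB$.
\end{enumerate}
We call $\F$ \emph{$\Phi$-Frobenius} if the second condition holds. Hochenegger and Meachan \cite[Thm.~A]{HM} showed that it can be arranged by shrinking $\cB$, provided that $\F$ has both adjoints and that $\sC$ is zero or an autoequivalence. In each of these two cases there is a largest subcategory on which $\F$ becomes Frobenius or spherical, respectively. It is cut out by a map comparing $\R$ with $\sL$, and this map is constructed from the assumption on $\sC$.

We give a construction which needs no assumption. Let $\cI\subset\cB$ be the triangulated subcategory generated by the image of $\F$. Say that $B\in\cB$ is \emph{detected} by $\cI$ if for every $X\in\cI$ there is a morphism $Y\to B$ with $Y\in\cI$ such that
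\[
\Hom(B,X)\to\Hom(Y,X)
\]
is injective. Among the triangulated subcategories which contain $\cI$ and consist of detected objects there is a largest one, which we denote by $\Cod(\F)$.

\begin{theoremalpha}\label{thm:A}
Let $\F\colon\cA\to\cB$ be any exact functor. Then $\Cod(\F)$ is thick and depends only on the thick closure of $\im\F$. For every full triangulated subcategory $\cC\subset\cB$ containing $\im\F$, the following holds.
\begin{enumerate}
\item Suppose that $\F$ has a right adjoint, and let $\Phi$ be any autoequivalence of $\cA$. Then the corestriction $\F|^\cC$ is $\Phi$-Frobenius if and only if $\F|^\cI$ is $\Phi$-Frobenius and $\cC\subset\Cod(\F)$.
\item Let $\sP$ be any twist along $\F$. Then $\sP$ restricts to an autoequivalence of $\cC$ if and only if it restricts to an autoequivalence of $\cI$ and $\cC\subset\Cod(\F)$.
\end{enumerate}
\end{theoremalpha}

This is proven in Sections~\ref{sec:def}--\ref{sec:twists}. Twists along $\F$ are introduced in Definition~\ref{def:twist}; they include spherical twists and $\bbP$-twists. So a largest subcategory exists as soon as any suitable subcategory exists, and a single subcategory serves for all $\Phi$ and all twists. For the functors of \cite{HM} it is their Frobenius or spherical codomain, and we learn that these are determined by the thick closure of the image.

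The subcategory $\Cod(\F)$ is an intersection of \emph{neighbourhoods} $\Nbh(X)$, where only morphisms to a single object $X$ have to be detected. They give the following extension of \cite[Thm.~B]{HM}, which is proven in Section~\ref{sec:serre}.

\begin{theoremalpha}\label{thm:B}
Let $\F\colon\cA\to\cB$ be any exact functor to a Hom-finite category, and suppose that $\F A$ has a Serre dual $D$ inside $\cI$. Then $\Nbh(D)$ is the largest full triangulated subcategory of $\cB$ which contains $\F A$ and $D$ and in which $D$ is a Serre dual of $\F A$.
\end{theoremalpha}

To apply Theorem~\ref{thm:A} one has to know what happens on $\cI$. The two cases of \cite{HM} are the cases $n=0$ and $n=1$ of a monad which is filtered by $\id,\sH,\dots,\sH^n$ for an autoequivalence $\sH$. This is the setting of the $\bbP^n$-functors of Addington \cite{Add} and Cautis \cite{Cau}, and of their non-split version due to Anno and Logvinenko \cite{AL19}. In Section~\ref{sec:Pn} we treat all $n$.

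\begin{theoremalpha}\label{thm:C}
Suppose that $\R\F$ has such a filtration, with $n\ge1$, which satisfies the monad condition of \cite{AL19}. Then the following are equivalent:
\begin{enumerate}
\item on some subcategory containing $\im\F$, the adjoints condition holds and the $\bbP$-twist is an autoequivalence;
\item the mirror image of the monad condition holds as well.
\end{enumerate}
In this case, $\Cod(\F)$ is the largest subcategory containing $\im\F$ with either of the two properties in \textup{(1)}.
\end{theoremalpha}

Condition (2) only involves the monad. It is automatic for $n=1$ and in the split situation of \cite{Add}. We have not been able to decide whether it is automatic in general; see Question~\ref{q:mirror}.

Finally we ask when $\Cod(\F)$ is admissible. For unbounded derived categories of smooth projective varieties, we show that every spherelike Fourier--Mukai functor is a spherical functor followed by an exceptional one. An elliptic fibration shows that this fails for bounded derived categories. This addresses a question in \cite[\S4.6]{HM}. In Sections~\ref{sec:bundle} and~\ref{sec:blowup} we prove the conjectures made in \cite[\S3.4 and \S3.5]{HM}.

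\begin{theoremalpha}\label{thm:D}
Let $X$ be a smooth projective variety.
\begin{enumerate}
\item If $q\colon\bbP(\cE)\to X$ is a $\bbP^n$-bundle with $n\ge2$, then neither $\ker q_*\cap\ker q_!$ nor $\Cod(q^*)$ is left or right admissible.
\item Let $\pi\colon\tiX\to X$ be the blowup in a smooth subvariety $Z$ of codimension $c\ge3$, with exceptional divisor $i\colon E\to\tiX$ and projection $q\colon E\to Z$. Then $\ker\pi_*\cap\ker\pi_!$ is generated by the objects $i_*(q^*G\otimes\Omega^k_q(k))$ with $G\in\Db(Z)$ and $1\le k\le c-2$. Neither this category nor $\Cod(\pi^*)$ is left or right admissible.
\end{enumerate}
\end{theoremalpha}

The case $n=2$ of the first part is in \cite[\S3.4]{HM} and rests on an example of Bondal \cite{Bon}.

The idea of shrinking the ambient category goes back to the spherical subcategories of Hochenegger, Kalck and Ploog \cite{HKP}. For single objects it was extended to Calabi--Yau neighbourhoods in \cite[\S5.5]{KPS}, and \cite[Rem.~2.2]{HK} notes that a $\bbP$-like object is a $\bbP$-object in the subcategory it generates. Christ \cite{Chr} characterises spherical monadic adjunctions through their monads. Abell\'an and G\"odicke \cite{AG} turn any adjunction into a spherical one by formally inverting twist and cotwist. This alters both categories, whereas we keep $\cA$ and pass to a subcategory of $\cB$.

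\subsection*{Conventions}
Categories are triangulated, and subcategories are full, triangulated and closed under isomorphism. Functors between them are exact, and natural transformations commute with the shift. Wherever triangles of functors occur, we assume that the categories and functors are enhanced; Theorems~\ref{thm:A} and~\ref{thm:B} need no enhancement. Varieties are defined over an algebraically closed field $\field$, and geometric functors are derived.

\section{Preliminaries}

\subsection{Subcategories}
We write $\langle\cX\rangle$ for the smallest subcategory containing a family of objects $\cX$, and say that $\cX$ \emph{generates} it. The direct summands of its objects form the thick closure $\thick(\cX)$. A subcategory is \emph{left} or \emph{right admissible} if its inclusion has a left or right adjoint, and \emph{admissible} if it has both.

Given a subcategory $\cI\subset\cB$, an \emph{$\cI$-isomorphism} is a morphism whose cone lies in $\cI$. These morphisms are closed under composition. If $B\to B'$ is one of them, then a subcategory containing $\cI$ contains $B$ if and only if it contains $B'$.

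\begin{lemma}\label{lem:cross}
Let $X\to Y\to Z$ and $X'\to Y\to Z'$ be triangles. Then $X\to Y\to Z'$ is an isomorphism if and only if $X'\to Y\to Z$ is an isomorphism.
\end{lemma}

\begin{proof}
By the octahedral axiom, both maps have the same cone as $X\oplus X'\to Y$.
\end{proof}

\subsection{Functors with a right adjoint}
Let $\F\colon\cA\to\cB$ have a right adjoint $\R$, and write $\gamma\colon\R\F\to\sC[1]$ for the map in the cotwist triangle. By Lemma~\ref{lem:cross} and the triangle identities, the compositions
\begin{equation}\label{eq:nat}
\T\F[-1]\to\F\R\F\xra{\F\gamma}\F\sC[1]
\qquad\text{and}\qquad
\R\T[-1]\to\R\F\R\xra{\gamma\R}\sC\R[1]
\end{equation}
are isomorphisms. For a subcategory $\cC\supset\im\F$, the corestriction $\F|^\cC\colon\cA\to\cC$ has right adjoint $\R|_\cC$, and hence the same monad and cotwist as $\F$.

\begin{definition}
Let $\Phi$ be an autoequivalence of $\cA$. A \emph{trace} is a natural transformation $\tau\colon\R\F\to\Phi$. It is \emph{nondegenerate on $\cC$} if
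\[
u_{B,A}\colon\Hom(B,\F A)\to\Hom(\R B,\Phi A),\qquad f\mapsto\tau_A\circ\R f,
\]
is bijective for all $A\in\cA$ and $B\in\cC$.
\end{definition}

Nondegeneracy says that $\Phi^{-1}\tau$ is the counit of an adjunction $\Phi^{-1}\R|_\cC\dashv\F|^\cC$. Hence $\F|^\cC$ is $\Phi$-Frobenius if and only if some trace $\R\F\to\Phi$ is nondegenerate on $\cC$. If $\F$ has a left adjoint $\sL$, then $\Hom(B,\F A)\cong\Hom(\Phi\sL B,\Phi A)$, and $u_{B,A}$ becomes composition with
\begin{equation}\label{eq:phi}
\varphi\colon\R\to\R\F\sL\xra{\tau\sL}\Phi\sL .
\end{equation}
So $u_{B,A}$ is bijective for all $A$ if and only if $\varphi_B$ is an isomorphism.

\begin{definition}
The functor $\F$ is
\begin{itemize}
\item \emph{Frobenius} if it is $\id$-Frobenius, and \emph{quasi-Frobenius} if it is $\Phi$-Frobenius for some $\Phi$;
\item \emph{exceptional} if it is fully faithful and has both adjoints;
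\item \emph{spherelike} if $\sC$ is an autoequivalence;
\item \emph{spherical} if it is spherelike and $\sC[1]$-Frobenius.
\end{itemize}
\end{definition}

This is the terminology of \cite{HM}, except that our spherelike functors need not have a left adjoint. See \cite{AL17} for other characterisations of spherical functors.

\section{Arbitrary functors}

\subsection{Definition and examples}\label{sec:def}
Fix a subcategory $\cI\subset\cB$.

\begin{definition}
Let $h$ be a contravariant cohomological functor to abelian groups, defined on a subcategory containing $\cI$. An object $B$ is \emph{$h$-detected} if there is a morphism $y\colon Y\to B$ with $Y\in\cI$ such that $h(y)$ is injective. For $h=\Hom(-,X)$ we say \emph{$X$-detected}.
\end{definition}

Passing to the cone of $y$, it is equivalent to ask for an $\cI$-isomorphism $s\colon B\to B'$ with $h(s)=0$.

\begin{definition}
The \emph{neighbourhood} $\Nbh_\cI(X)$ of $X\in\cB$ consists of the objects $B$ such that $B'[i]$ is $X$-detected for every $\cI$-isomorphism $B\to B'$ and every $i\in\bbZ$. We set
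\[
\Cod(\cI)\coloneqq\bigcap_{X\in\cI}\Nbh_\cI(X).
\]
For a functor $\F\colon\cA\to\cB$ we take $\cI=\langle\im\F\rangle$, and write $\Cod(\F)$ and $\Nbh(X)$.
\end{definition}

\begin{proposition}\label{prop:thick}
The neighbourhood $\Nbh_\cI(X)$ is a thick subcategory. It is the largest subcategory of $\cB$ which contains $\cI$ and consists of $X$-detected objects.
\end{proposition}

\begin{proof}
Write $\cN=\Nbh_\cI(X)$ and $h=\Hom(-,X)$. Objects of $\cI$ are detected by their identity maps. A subcategory containing $\cI$ is closed under shifts and $\cI$-isomorphisms, so it lies in $\cN$ if all of its objects are $X$-detected. In particular $\cI\subset\cN$, and it remains to show that $\cN$ is a thick subcategory.

By definition, $\cN$ is closed under shifts and under passing to the target of an $\cI$-isomorphism. If $Y\to B\oplus\tilde B$ detects $B\oplus\tilde B$, then its first component detects $B$. As the sum of an $\cI$-isomorphism and an identity map is an $\cI$-isomorphism, $\cN$ is closed under direct summands.

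Let $B_1\to B_2\to B_3$ be a triangle with $B_1,B_3\in\cN$. An $\cI$-isomorphism $B_2\to B_2'$ gives, by the octahedral axiom, a triangle $B_1\to B_2'\to B_3'$ and an $\cI$-isomorphism $B_3\to B_3'$. Therefore it suffices to show that $B_2$ is $X$-detected. Choose $y\colon Y\to B_3$ with $Y\in\cI$ and $h(y)$ injective. Completing $Y\to B_3\to B_1[1]$ to a triangle, we obtain a morphism of triangles
\[
(\id,g,y)\colon\ (B_1\to B_1'\to Y)\longrightarrow(B_1\to B_2\to B_3).
\]
By the four lemma, $h(g)$ is injective. Moreover, $B_1\to B_1'$ is an $\cI$-isomorphism, so $B_1'$ is detected by some $y'\colon Y'\to B_1'$. Then $gy'$ detects $B_2$.
\end{proof}

\begin{proposition}\label{prop:generators}
If $\cX$ generates $\cI$, then $\Cod(\cI)=\bigcap_{X\in\cX}\Nbh_\cI(X)$. Moreover, $\Cod(\cI)=\Cod(\thick(\cI))$.
\end{proposition}

\begin{proof}
Let $\cC=\bigcap_{X\in\cX}\Nbh_\cI(X)$, and consider the objects $X$ for which all objects of $\cC$ are $X$-detected. They are closed under shifts and direct summands. Let $X_1\to X_2\to X_3$ be a triangle where $X_1$ and $X_3$ have this property, and let $B\in\cC$. Choose $\cI$-isomorphisms
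\[
B\xra{s}B'\xra{s'}B''\qquad\text{with}\qquad\Hom(s,X_1)=0\quad\text{and}\quad\Hom(s',X_3)=0 .
\]
For any $f\colon B''\to X_2$, the map $fs'$ lifts to $X_1$, so $fs's=0$. Hence $B$ is $X_2$-detected. We conclude that $\cC\subset\Nbh_\cI(X)$ for all $X\in\thick(\cI)$, which gives the first claim.

Every object of $\thick(\cI)$ is a summand of an object of $\cI$, so the two subcategories detect the same objects. As $\Nbh_\cI(X)$ contains $\thick(\cI)$, Proposition~\ref{prop:thick} shows that they also give the same neighbourhoods. The second claim follows.
\end{proof}

\begin{example}\label{ex:admissible}
If $\cI$ is right admissible, then $\Cod(\cI)=\cI\oplus(\cI^\perp\cap\lorth\cI)$, as in \cite[\S3.2]{HM}. Indeed, the right hand side consists of detected objects. Conversely, the component in $\cI^\perp$ of an object of $\Cod(\cI)$ receives no maps from $\cI$. Being detected, it lies in $\lorth\cI$, so it splits off.
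\end{example}

All our maximality statements come from the following lemma.

\begin{lemma}\label{lem:key}
Let $\cC\supset\cI$ be a subcategory, and let $u\colon h\to h'$ be a morphism of contravariant cohomological functors on $\cC$ which is an isomorphism on $\cI$. Suppose that all objects of $\cC$ are $h'$-detected. Then $u$ is an isomorphism if and only if all objects of $\cC$ are $h$-detected.
\end{lemma}

\begin{proof}
The `only if' part is clear. Conversely, let $B\in\cC$. As $h(B)$ embeds into $h(Y)\cong h'(Y)$ for some $Y\to B$ with $Y\in\cI$, the map $u_B$ is injective.

For surjectivity, choose a triangle $B'\to Y\to B$ with $Y\in\cI$ and $h'(B)\to h'(Y)$ injective. Given $g\in h'(B)$, write $g|_Y=u_Y(f')$. Then $u_{B'}(f'|_{B'})=0$. We already know that $u_{B'}$ is injective, so $f'|_{B'}=0$ and $f'$ extends to some $f\in h(B)$. Now $u_B(f)$ and $g$ agree on $Y$, so they are equal.
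\end{proof}

\subsection{Frobenius codomains}
From now on, $\F\colon\cA\to\cB$ is a functor and $\cI=\langle\im\F\rangle$.

\begin{theorem}\label{thm:frobenius}
Suppose that $\F$ has a right adjoint, and let $\tau\colon\R\F\to\Phi$ be a trace which is nondegenerate on $\cI$. Then
\begin{align*}
\Nbh(\F A)&=\{B\in\cB\mid u_{B[i],A}\text{ is bijective for all }i\in\bbZ\},\\
\Cod(\F)&=\{B\in\cB\mid u_{B,A}\text{ is bijective for all }A\in\cA\}.
\end{align*}
\end{theorem}

\begin{proof}
Fix $A$, and let $\cN$ be the right hand side of the first formula. By the five lemma it is a subcategory, and it contains $\cI$. Consider
\[
u_{-,A}\colon\ h=\Hom(-,\F A)\longrightarrow h'=\Hom(\R(-),\Phi A).
\]
Every $B\in\cB$ is $h'$-detected by $\eps_B\colon\F\R B\to B$, because $\R\eps_B$ is a split epimorphism. Lemma~\ref{lem:key} for $\cC=\cN$ gives $\cN\subset\Nbh(\F A)$, and for $\cC=\Nbh(\F A)$ it gives the opposite inclusion. The second formula follows from Proposition~\ref{prop:generators}, as $u_{B[i],A}$ is identified with $u_{B,A[-i]}$.
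\end{proof}

A trace which is nondegenerate on $\cC\supset\cI$ is in particular nondegenerate on $\cI$. So Theorem~\ref{thm:frobenius} implies part (1) of Theorem~\ref{thm:A}. If $\F$ has a left adjoint, it says that $\Cod(\F)$ is the locus where the map $\varphi$ of \eqref{eq:phi} is invertible.

\begin{example}
Let $X$ be a smooth complex projective variety of dimension $d$ which is birational to an abelian or a hyperk\"ahler variety, and let $\F\colon\Db(\mathbb C)\to\Db(X)$ send $\mathbb C$ to $\cO_X$. The algebra $H^*(\cO_X)$ is an exterior or a truncated polynomial algebra, and $\F$ is spherelike only if this algebra has dimension two. In all cases, a nonzero section of $\omega_X$ defines a trace $\R\F\to[-d]$ which is nondegenerate on $\cI$. By Serre duality, $u$ is composition with $\cO_X\to\omega_X$. Hence $\Cod(\F)=\lorth(\omega_X|_D)$, where $D$ is the zero divisor of the section.
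\end{example}

\begin{remark}
Theorem~\ref{thm:A} has no analogue for the $N$-spherical functors of \cite{DKS}. A functor is $N$-spherical exactly when the semiorthogonal decomposition glued along it is $N$-periodic \cite{DKS}. Let $\cB$ be the derived category of the linear $A_3$ quiver, with projectives $P_1\subset P_2\subset P_3$, and let $\F\colon\Db(\field)\to\cB$ send $\field$ to $P_1$. Gluing along the corestriction to $\langle P_1,P_2\rangle$ or $\langle P_1,P_3\rangle$ gives a category of type $A_3$, while gluing along $\F$ gives type $A_4$. The new exceptional object has period $4$ and $5$, respectively, under the Serre functor and up to shift. So $\F$ is $8$-spherical on two subcategories which generate $\cB$, but not on $\cB$.
\end{remark}

\subsection{Twists}\label{sec:twists}

\begin{definition}\label{def:twist}
A \emph{twist along $\F$} is an endofunctor $\sP$ of $\cB$ with a natural transformation $\sigma\colon\id_\cB\to\sP$ such that:
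\begin{enumerate}
\item[(T1)] every $\sigma_B$ is an $\cI$-isomorphism;
\item[(T2)] $\sigma\F=0$;
\item[(T3)] for every $g\colon X\to\sP B$ with $X\in\cI$, there is an $\cI$-isomorphism $s\colon B\to B'$ with $\sP s\circ g=0$.
\end{enumerate}
\end{definition}

Condition (T3) is equivalent to saying that $g$ factors through $\sP y$ for some $y\colon Y\to B$ with $Y\in\cI$. It holds for the usual iterated cone constructions.

\begin{lemma}\label{lem:twists}
Suppose that $\F$ has a right adjoint. Let $\T=\sP_0\to\sP_1\to\dots\to\sP_r=\sP$ be natural transformations whose cones have the form $\F\sK_i\R$, for endofunctors $\sK_i$ of $\cA$. Then $\id_\cB\to\T\to\sP$ is a twist along $\F$.
\end{lemma}

\begin{proof}
Condition (T1) is clear, and (T2) holds because $\eps\F$ is a split epimorphism. Condition (T3) makes sense for any endofunctor. It holds for $\id_\cB$: let $s$ be the map to the cone of $g$. It holds for $\F\sK\R$: let $s$ be the map $B\to\T B$, for which $\R s=0$. Finally, suppose that it holds for the outer terms of a triangle $\sU_1\to\sU\to\sU_2$, and let $g\colon X\to\sU B$. Choose $s$ such that $\sU_2s$ kills the image of $g$. Then $\sU s\circ g$ lifts to $\sU_1B'$, and this lift is killed by a further $\cI$-isomorphism. So (T3) holds for $\sU$, and by induction for $\sP$.
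\end{proof}

This covers $\T$ itself and the $\bbP$-twists of Section~\ref{sec:Pn}. Grant's periodic twists \cite{Gra} are built in the same way. The next statement is part (2) of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:twist}
Let $\sP$ be a twist along $\F$ and let $\cC\supset\cI$ be a subcategory. Then $\sP$ restricts to an autoequivalence of $\cC$ if and only if it restricts to an autoequivalence of $\cI$ and $\cC\subset\Cod(\F)$.
\end{theorem}

\begin{proof}
By (T1), we have $\sP B\in\cC$ if and only if $B\in\cC$, and likewise for $\cI$.

Suppose that $\sP$ is an autoequivalence of $\cC$. Then it is one of $\cI$, so the objects $\sP\F A$ generate $\cI$. For $B\in\cC$, every morphism $\sP B\to\sP\F A$ has the form $\sP f$, and $\sP f\circ\sigma_B=\sigma_{\F A}\circ f=0$ by (T2). Hence $B$ is $\sP\F A$-detected, and $\cC\subset\Cod(\F)$ by Proposition~\ref{prop:generators}.

Conversely, suppose that $\sP$ is an autoequivalence of $\cI$ and that $\cC\subset\Cod(\F)$. Let $X\in\cI$ and $B,B'\in\cC$.

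\emph{Step 1: $\sP$ is bijective on $\Hom(X,B)$.} By (T3), a morphism $\sP X\to\sP B$ factors through $\sP y\colon\sP Y\to\sP B$ with $Y\in\cI$. As $\sP$ is full on $\cI$, this gives surjectivity. Now let $f\colon X\to B$ satisfy $\sP f=0$, and form a triangle $W\xra{d}X\xra{f}B$. Then $\sP d$ has a section, which is of the form $\sP t$ by surjectivity. So $\sP(dt)=\id$. Hence $dt=\id_X$ and $f=fdt=0$.

\emph{Step 2: $\sP$ is bijective on $\Hom(B,X)$.} We apply Lemma~\ref{lem:key} to
\[
h=\Hom(-,X)\longrightarrow h'=\Hom(\sP(-),\sP X).
\]
All objects of $\cC$ are $h$-detected. Also, $\sP B$ is $\sP X$-detected by some morphism $\sP Y\to\sP B$ with $Y\in\cI$. By Step~1 this morphism is of the form $\sP y$, so $B$ is $h'$-detected.

\emph{Step 3: $\sP$ is full on $\cC$.} Write $\equiv$ for equality modulo morphisms which factor through an object of $\cI$. By Steps~1 and~2, every morphism $\sP B\to\sP B'$ which is $\equiv0$ lies in the image of $\sP$. Naturality gives $(\sP\sigma_B-\sigma_{\sP B})\circ\sigma_B=0$, so $\sP\sigma_B\equiv\sigma_{\sP B}$ by (T1). Therefore any $g\colon\sP B\to\sP B'$ satisfies
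\[
\sP(g\circ\sigma_B)\equiv\sP g\circ\sigma_{\sP B}=\sigma_{\sP B'}\circ g\equiv\sP\sigma_{B'}\circ g .
\]
It follows that $\sP\sigma_{B'}\circ g=\sP f_1$ for some $f_1\colon B\to\sP B'$. Consider the triangle
\[
Y\to B'\xra{\sigma_{B'}}\sP B'\xra{\delta}Y[1],\qquad Y\in\cI .
\]
We have $\sP(\delta f_1)=0$, so $\delta f_1=0$ by Step~2, and $f_1=\sigma_{B'}f_2$ for some $f_2\colon B\to B'$. Then $\sP\sigma_{B'}\circ(g-\sP f_2)=0$, so $g-\sP f_2$ factors through $\sP Y\in\cI$. Hence $g$ lies in the image of $\sP$.

\emph{Step 4: conclusion.} If $\sP B=0$, then $B\in\cI$ and so $B=0$. Thus $\sP$ reflects isomorphisms in $\cC$. Let $f\colon B\to B'$ satisfy $\sP f=0$. Arguing as in Step~1 and using Step~3, we find $d$ and $t$ with $fd=0$ and $\sP(dt)=\id$. Then $dt$ is invertible and $f=0$. So $\sP$ is fully faithful on $\cC$, and its essential image is a subcategory. This subcategory contains $\cI$ and every $\sP B$, hence every $B\in\cC$ by (T1).
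\end{proof}

\subsection{Neighbourhoods and Serre duals}\label{sec:serre}
In this subsection, $\cB$ is $\field$-linear and all $\Hom(B,B')$ are finite-dimensional. An object $D$ is a \emph{Serre dual} of $X$ in a subcategory $\cC$ if both lie in $\cC$ and $D$ represents $\Hom(X,-)^\vee$ on $\cC$. The following contains Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:local}
Let $D$ be a Serre dual of $X$ in $\cI$. Then $\Nbh_\cI(D)$ is the largest subcategory of $\cB$ in which $D$ is a Serre dual of $X$.
\end{theorem}

\begin{proof}
Put $h=\Hom(-,D)$ and $h'=\Hom(X,-)^\vee$. By Yoneda, the isomorphism $h\cong h'$ on $\cI$ is given by an element of $h'(D)$, so it extends to a morphism $u\colon h\to h'$ on $\cB$. Every $B$ is $h'$-detected by the evaluation map $\Hom(X,B)\otimes X\to B$. By Lemma~\ref{lem:key}, $u$ is an isomorphism on $\Nbh_\cI(D)$. Conversely, if there is any isomorphism $h\cong h'$ on $\cC\supset\cI$, then all objects of $\cC$ are $D$-detected. So $\Nbh_\cI(D)$ is the largest suitable subcategory among those containing $\cI$.

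The same argument applies to $\cI_0=\langle X,D\rangle$, and shows that $\Nbh_{\cI_0}(D)$ is the largest among all suitable subcategories. In particular it contains $\cI$, so it equals $\Nbh_\cI(D)$.
\end{proof}

\begin{remark}
Suppose that $\F|^\cI$ is $\Phi$-Frobenius and that $A$ has a Serre dual $\sS A$ in $\cA$. For $B\in\cI$ we have
\[
\Hom(B,\F\Phi^{-1}\sS A)\cong\Hom(\R B,\sS A)\cong\Hom(\F A,B)^\vee ,
\]
so Theorem~\ref{thm:local} applies to $X=\F A$ and $D=\F\Phi^{-1}\sS A$. For $\Phi=\id$ and $\Phi=\sC[1]$ these are the two Serre duals in \cite[Thm.~B]{HM}.
\end{remark}

\begin{corollary}\label{cor:serre}
Suppose that $\cB$ has a Serre functor $\sS$. Then $\Cod(\F)=\cB$ if and only if $\sS^{-1}(\im\F)\subset\thick(\im\F)$.
\end{corollary}

\begin{proof}
Let $X\in\im\F$. By Serre duality, $\Hom(y,X)$ is injective if and only if $\Hom(\sS^{-1}X,y)$ is surjective. So if $\sS^{-1}X$ is $X$-detected, then it is a summand of an object of $\cI$. Conversely, if $\sS^{-1}X$ is a summand of $Y\in\cI$, then every $B$ is $X$-detected by $\Hom(Y,B)\otimes Y\to B$. We conclude by Proposition~\ref{prop:generators}.
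\end{proof}

\section{Spherelike and \texorpdfstring{$\bbP^n$}{Pn}-like functors}

Throughout this section, $\F$ has a right adjoint $\R$.

\subsection{A criterion on the image}
The next proposition produces nondegenerate traces. It is similar in spirit to the fact that periodic algebras are self-injective \cite{GSS}.

\begin{proposition}\label{prop:criterion}
Let $\tau\colon\R\F\to\Phi$ be a trace, $\sH$ an autoequivalence of $\cA$, $\sU$ an endofunctor of $\cB$ and $e\colon\sU\to\F\sH\R$ a natural transformation. Consider
\[
\alpha\colon\sU\F\xra{e\F}\F\sH\R\F\xra{\F\sH\tau}\F\sH\Phi
\qquad\text{and}\qquad
\beta\colon\R\sU\xra{\R e}\R\F\sH\R\xra{\tau\sH\R}\Phi\sH\R ,
\]
and suppose that $\alpha$ is an isomorphism. Then $\beta\F$ is an isomorphism if and only if $\tau$ is nondegenerate on $\cI$ and $\sU$ restricts to an autoequivalence of $\cI$.
\end{proposition}

\begin{proof}
Define $v_{B,A}\colon\Hom(\R B,\Phi A)\to\Hom(\sU B,\F\sH\Phi A)$ by $g\mapsto\F\sH g\circ e_B$. Naturality of $e$ and of $\tau$ gives, respectively,
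\begin{equation}\label{eq:uv}
v_{B,A}(u_{B,A}(f))=\alpha_A\circ\sU f
\qquad\text{and}\qquad
u_{\sU B,\sH\Phi A}(v_{B,A}(g))=\Phi\sH g\circ\beta_B .
\end{equation}

Suppose that $\beta\F$ is an isomorphism, and let $B\in\im\F$. By the second identity, $u_{\sU B,\sH\Phi A}$ is surjective. Since $\sU\F\simeq\F\sH\Phi$ and $\sH\Phi$ is an equivalence, $u_{\F A',A}$ is surjective for all $A$ and $A'$. Now let $f\colon\F A'\to\F A$ satisfy $u(f)=0$. The first identity gives $\sU f=0$. Hence
\[
\Phi\sH\R f\circ\beta_{\F A'}=\beta_{\F A}\circ\R\sU f=0 ,
\]
and so $\R f=0$. As $f$ is adjoint to $\R f\circ\eta_{A'}$, we get $f=0$. Thus $u_{B,A}$ is bijective for $B\in\im\F$, and by the five lemma for $B\in\cI$.

For $B\in\im\F$, the second identity now shows that $v_{B,A}$ is bijective, and the first that $\sU$ is bijective on $\Hom(B,\F A)$. So $\sU$ is fully faithful on $\im\F$, which it maps onto itself. Hence it is an autoequivalence of $\cI$.

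Conversely, suppose that $\tau$ is nondegenerate on $\cI$ and that $\sU$ is an autoequivalence of $\cI$. For $B\in\im\F$, the first identity shows that $v_{B,A}$ is bijective. By the second, $g\mapsto\Phi\sH g\circ\beta_B$ is bijective for all $A$. So $\beta_B$ is an isomorphism by Yoneda.
\end{proof}

We recover \cite[Thm.~A]{HM}, without the assumption that $\F$ has a left adjoint.

\begin{corollary}\label{cor:HM}
Let $\cC\supset\im\F$ be a subcategory.
\begin{enumerate}
\item If $\F$ is fully faithful, then $\F|^\cC$ is Frobenius if and only if $\cC\subset\Cod(\F)$.
\item If $\F$ is spherelike, then $\F|^\cC$ is spherical if and only if $\cC\subset\Cod(\F)$, if and only if $\T$ restricts to an autoequivalence of $\cC$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, $\F|^\cI$ is an equivalence. In the second, apply Proposition~\ref{prop:criterion} to $\tau=\gamma$, $\sH=\id$ and $e\colon\T[-1]\to\F\R$. Then $\alpha$ and $\beta$ are the isomorphisms \eqref{eq:nat}. In both cases we conclude by Theorem~\ref{thm:A}.
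\end{proof}

\subsection{\texorpdfstring{$\bbP^n$}{Pn}-codomains}\label{sec:Pn}
We recall the setting of \cite{AL19}. Let $n\ge1$. A \emph{$\bbP^n$-filtration} consists of an autoequivalence $\sH$ of $\cA$ and triangles
\[
\sM_{i-1}\to\sM_i\to\sH^i\qquad(1\le i\le n)
\]
with $\sM_0=\id_\cA$ and $\sM_n=\R\F$, such that the composition $\sM_0\to\sM_n$ is $\eta$. The last triangle provides a trace $\tau\colon\R\F\to\sH^n$. We say that the \emph{adjoints condition} holds on $\cC$ if $\tau$ is nondegenerate on $\cC$.

Since $\F\eta$ is a split monomorphism, so is $\F\R\to\F\sM_1\R$. The composition
\[
\F\sM_1\R\to\F\R\F\R\xra{\F\R\eps-\eps\F\R}\F\R
\]
vanishes on $\F\R$, so it induces a map $\psi\colon\F\sH\R\to\F\R$ with $\eps\psi=0$. Lift $\psi$ to $\T[-1]$, and define the \emph{$\bbP$-twist} $\sP$ by the triangle
\begin{equation}\label{eq:Ptwist}
\sP[-2]\xra{e}\F\sH\R\to\T[-1].
\end{equation}
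By Lemma~\ref{lem:twists}, it is a twist along $\F$.

\begin{definition}
Consider the compositions
\begin{align*}
\nu&\colon\F\sH\sM_{n-1}\to\F\sH\R\F\xra{\psi\F}\F\R\F\xra{\F\gamma}\F\sC[1],\\
\nu'&\colon\sM_{n-1}\sH\R\to\R\F\sH\R\xra{\R\psi}\R\F\R\xra{\gamma\R}\sC\R[1].
\end{align*}
The \emph{monad condition} of \cite{AL19} asks that $\nu$ is an isomorphism. The \emph{mirror condition} asks that $\nu'\F$ is an isomorphism. If both hold, we call $\F$ \emph{$\bbP^n$-like}.
\end{definition}

Both conditions are unchanged when $\F$ is corestricted.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We apply Proposition~\ref{prop:criterion} to $\sU=\sP[-2]$ and $\Phi=\sH^n$. There are two triangles
\[
\sU\F\to\F\sH\R\F\to\T\F[-1]
\qquad\text{and}\qquad
\F\sH\sM_{n-1}\to\F\sH\R\F\to\F\sH\Phi .
\]
By Lemma~\ref{lem:cross}, $\alpha$ is an isomorphism if and only if $\F\sH\sM_{n-1}\to\T\F[-1]$ is one. Composing the latter with the first isomorphism in \eqref{eq:nat} gives $\nu$. So the monad condition says that $\alpha$ is an isomorphism. In the same way, the triangles
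\[
\R\sU\to\R\F\sH\R\to\R\T[-1]
\qquad\text{and}\qquad
\sM_{n-1}\sH\R\to\R\F\sH\R\to\Phi\sH\R
\]
show that $\beta_B$ is an isomorphism if and only if $\nu'_B$ is one.

Hence the mirror condition holds if and only if $\tau$ is nondegenerate on $\cI$ and $\sP$ is an autoequivalence of $\cI$. All claims now follow from Theorems~\ref{thm:frobenius} and~\ref{thm:twist}.
\end{proof}

\begin{example}
For $n=1$ we have $\sH\simeq\sC[1]$. The triangle identities give $\nu\circ\F\gamma=\F\gamma$ and $\nu'\circ\gamma\R=-\gamma\R$, and both $\F\gamma$ and $\gamma\R$ are split epimorphisms. So the $\bbP^1$-like functors are exactly the spherelike functors.
\end{example}

\begin{example}\label{ex:split}
Suppose that $\R\F=\id\oplus\sH\oplus\dots\oplus\sH^n$, with $\eta$ the inclusion of the first summand. The monad condition of \cite{Add} asks that for $0\le j<n$, the multiplication $\sH\sH^j\to\R\F$ has component $\id$ in $\sH^{j+1}$ and vanishing components in higher powers. We claim that $\F$ is then $\bbP^n$-like.

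By induction on $j\le n$, the $j$-fold product $\sH^j\to\R\F$ of the inclusion of $\sH$ is the inclusion of $\sH^j$ plus terms in lower powers. These products therefore give another splitting of the same filtration. In this splitting, the multiplications $\sH\sH^j\to\R\F$ and $\sH^j\sH\to\R\F$ are both the inclusion of $\sH^{j+1}$, for $j<n$. On the summand $\F\sH\sH^j$, the map $\psi\F$ is thus the identity onto $\F\sH^{j+1}$ minus a map to $\F\sH^j$. On $\sH^j\sH\R$, the map $\R\psi$ is a map to $\sH^j\R$ minus the identity onto $\sH^{j+1}\R$. So $\nu$ and $\nu'$ are triangular with invertible diagonal entries.

In particular, $\F|^\cC$ is a $\bbP^n$-functor in the sense of \cite{Add} if and only if $\cC\subset\Cod(\F)$.
\end{example}

In \cite{AL19}, a $\bbP^n$-functor has both adjoints and a $\bbP^n$-filtration with $\sH(\ker\F)=\ker\F$. It is required that $\nu$ and $\F\varphi$ are isomorphisms, with $\varphi$ as in \eqref{eq:phi}, and that a further \emph{highest degree term condition} holds. This notion has the same codomain.

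\begin{corollary}
Suppose that a $\bbP^n$-filtration makes some corestriction of $\F$ a $\bbP^n$-functor in the sense of \cite{AL19}. Then it makes $\F|^\cC$ a $\bbP^n$-functor if and only if $\cC\subset\Cod(\F)$.
\end{corollary}

\begin{proof}
We first check that if $\F\varphi_B$ is an isomorphism, then so is $\varphi_B$. The cone $W$ of $\varphi_B$ lies in $\ker\F$, and so does $\sH^{-n}W$. By adjunction, the maps $W[-1]\to\R B$ and $\sH^n\sL B\to W$ both vanish, so $W=0$. Thus the adjoints condition of \cite{AL19} agrees with ours. By Theorem~\ref{thm:frobenius}, it holds on $\cC$ if and only if $\cC\subset\Cod(\F)$.

The monad condition does not depend on $\cC$. The highest degree term condition asks for an isomorphism which completes a certain commutative diagram. The vertices of this diagram are functors $\sG\sL$ with $\sG\colon\cA\to\cI$, and its arrows are compatible with restriction from $\cC$ to $\cI$. Both on $\cC$ and on $\cI$, the adjunction $\sL\dashv\F$ identifies natural transformations $\sG\sL\to\sG'\sL$ with natural transformations $\sG\sL\F\to\sG'$. So restriction to $\cI$ is fully faithful on such functors, and the condition holds on $\cC$ if and only if it holds on $\cI$.
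\end{proof}

\begin{question}\label{q:mirror}
Does the monad condition imply the mirror condition for every $\bbP^n$-filtration with $\sH(\ker\F)=\ker\F$?
\end{question}

\section{Admissibility}

If $\F$ is spherelike and $\Cod(\F)$ is admissible, then $\F$ is a spherical functor followed by an exceptional one. We show that admissibility is automatic for large categories, and that it fails in basic geometric examples.

\subsection{Compactly generated categories}

\begin{proposition}\label{prop:large}
Let $\cA$ and $\cB$ be compactly generated, and let $\F$ be exceptional, spherelike or $\bbP^n$-like. Suppose that $\F$ has a right adjoint which preserves coproducts and a left adjoint which preserves products. Then $\Cod(\F)$ is admissible.
\end{proposition}

\begin{proof}
Let $\sQ\colon\cB\to\cA$ be the cocone of $\varphi\colon\R\to\Phi\sL$, so that $\Cod(\F)=\ker\sQ$. Both $\R$ and $\sL$ preserve products and coproducts, and hence so does $\sQ$. By Brown representability for the dual \cite[Ch.~8]{Nee}, $\sQ$ has a left adjoint $\sQ^\ell$. It preserves compact objects, because $\sQ$ preserves coproducts. Therefore $\ker\sQ$ is the right orthogonal of a set of compact objects, namely the images under $\sQ^\ell$ of compact generators of $\cA$. Such an orthogonal is admissible; see \cite[\S5]{Kra}.
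\end{proof}

This applies to Fourier--Mukai functors $\Dqc(Y)\to\Dqc(X)$ with kernel in $\Db(Y\times X)$, for $X$ and $Y$ smooth and projective, since all their iterated adjoints exist.

\begin{example}
Let $f\colon X\to Y$ be a minimal complex elliptic surface of Kodaira dimension one with $p_g>0$, which has a multiple fibre with smooth reduction $D$. The cotwist of $f^*$ is the tensor product with the line bundle $R^1f_*\cO_X$, shifted by $[-2]$. So $f^*$ is spherelike. It is not spherical: $\omega_X|_D$ is a nontrivial torsion line bundle, so the left adjoint kills $\cO_D$, whereas $f_*\cO_D\ne0$. By \cite[\S4]{KO}, $\Db(X)$ has no nontrivial admissible subcategory. Hence $f^*$ is a spherical functor followed by an exceptional one on $\Dqc$, but not on $\Db$.
\end{example}

\subsection{Example: projective bundles}\label{sec:bundle}
For the exceptional functors in Theorem~\ref{thm:D}, Example~\ref{ex:admissible} gives
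\[
\Cod(\F)=\im\F\oplus\cK,\qquad\cK=\ker\R\cap\ker\sL .
\]
If $\Cod(\F)$ is left or right admissible, then so is $\cK$. On a smooth projective variety, left and right admissibility are equivalent \cite{BK,BVdB}. So it suffices to show that $\cK$ is not left admissible. That is, we need an object $B_0$ which fits into no triangle
\begin{equation}\label{eq:approx}
B\to B_0\to K\qquad\text{with } B\in\lorth\cK\text{ and } K\in\cK .
\end{equation}

We begin with a fibre. Let $\cK_0\subset\Db(\bbP^n)$ consist of the objects $G$ such that $H^*(G)=H^*(G(-n-1))=0$, and put
\[
N=\{v\in K_0(\bbP^n)_{\mathbb Q}\mid\chi(\cO,v)=\chi(\cO(n+1),v)=0\}.
\]
The following uses the construction of supernatural bundles by Eisenbud and Schreyer \cite{ES}.

\begin{lemma}\label{lem:span}
For $n\ge2$, the classes of objects of $\cK_0$ span $N$.
\end{lemma}

\begin{proof}
The Hilbert polynomial identifies $N$ with the space of polynomials of degree at most $n$ which are divisible by $t(t+n+1)$. Multiplication of binary forms gives a finite morphism $\rho\colon(\bbP^1)^n\to\bbP^n$ with $\rho^*\cO(1)=\cO(1,\dots,1)$. For $a\in\bbZ$, the sheaf $\rho_*\cO(-1,n,a-1,\dots,a-1)$ lies in $\cK_0$ by the K\"unneth formula. Its Hilbert polynomial is $t(t+n+1)(t+a)^{n-2}$, and these polynomials span $N$.
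\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\,(1)]
As $n=2$ is treated in \cite[\S3.4]{HM}, let $n\ge3$. Let $\iota\colon\bbP^n\to\bbP(\cE)$ be a fibre of $q$. Since $q_!=q_*(-\otimes\omega_q)[n]$, we have $\iota_*\cK_0\subset\cK$, and base change gives $\iota^*\cK\subset\cK_0$.

Suppose that a triangle \eqref{eq:approx} exists for $B_0=\cO_q(-1)$, and put $b=[\iota^*B]\in K_0(\bbP^n)$. For $G\in\cK_0$ we have $\chi(b,G)=\chi(B,\iota_*G)=0$. By Lemma~\ref{lem:span} and the nondegeneracy of $\chi$, it follows that
\[
b=x[\cO]+y[\cO(n+1)]\qquad\text{with }x,y\in\mathbb Q .
\]
Serre duality gives $\chi(v,\cO)=(-1)^n\chi(\cO(n+1),v)$ for all $v$. As $b-[\cO(-1)]\in N$, we find $\chi(\cO,b)=0$ and $\chi(b,\cO)=n+1$. With $m=\binom{2n+1}{n}$, these two equations read
\[
x+my=0\qquad\text{and}\qquad x+(-1)^ny=n+1 .
\]
Therefore
\[
\chi(b,b)=y\,\chi(\cO(n+1),b)=(-1)^n(n+1)\,y=\frac{(n+1)^2}{1-(-1)^nm}.
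\]
For $n\ge3$ we have $m\ge\binom{2n+1}{3}\ge4n^2-1>(n+1)^2+1$. So $\chi(b,b)$ is not an integer, which is a contradiction.
\end{proof}

\subsection{Example: blowups}\label{sec:blowup}
We use the notation of Theorem~\ref{thm:D}\,(2). Let $j\colon Z\to X$ be the inclusion and $\cJ$ its ideal sheaf, and put $n=c-1$ and $\cO(1)=\cO_{\tiX}(-E)$. Recall that
\begin{equation}\label{eq:push}
\pi_*\cO(a)=\cJ^{\max(a,0)}\qquad\text{for }a\ge-n ,
\end{equation}
and that $\omega_\pi=\cO(-n)$. For $0\le a,k\le n$, consider the functors
\begin{align*}
\sV_a&\colon\Db(\tiX)\to\Db(X), & B&\mapsto\pi_*(B(-a)),\\
\Theta_k&\colon\Db(Z)\to\Db(\tiX), & G&\mapsto i_*(q^*G\otimes\Omega^k_q(k))[k].
\end{align*}
Then $\pi_*=\sV_0$ and $\pi_!=\sV_n$, so $\cK=\ker\sV_0\cap\ker\sV_n$. For $k-n\le m\le k$, the complex $q_*\Omega^k_q(m)$ vanishes if $m\ne0$ and equals $\cO_Z[-k]$ if $m=0$. Hence
\begin{equation}\label{eq:dual}
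\sV_k\Theta_k\simeq j_*\qquad\text{and}\qquad\sV_a\Theta_k=0\quad\text{for }a\ne k .
\end{equation}

The sheaf of algebras in the next proof is closely related to the filtered description of blowups by Kaledin and Kuznetsov \cite{KK}.

\begin{proposition}\label{prop:generation}
Let $\Sigma\subset\{0,\dots,n\}$ contain $0$. Then $\bigcap_{a\in\Sigma}\ker\sV_a$ is generated by the objects $\Theta_k(G)$ with $k\notin\Sigma$ and $G$ a coherent sheaf on $Z$.
\end{proposition}

\begin{proof}
These objects lie in the intersection by \eqref{eq:dual}. For the converse, let $\cT=\bigoplus_{a=0}^n\cO(a)$. By \eqref{eq:push}, $\Lambda=\pi_*\mathcal End(\cT)$ is a sheaf of algebras. It consists of the matrices whose entry from $a$ to $b$ lies in $\cJ^{\max(b-a,0)}$. We refer to $0,\dots,n$ as its vertices.

Over a small affine open subset of $X$, the relatively ample line bundle $\cO(1)$ is generated by $n+1$ sections. Their Koszul complex shows that $\cT$ is a generator there, and hence a tilting bundle. Consider the functor
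\[
\sV=\pi_*\mathcal Hom(\cT,-)
\]
from $\Db(\tiX)$ to the derived category of $\Lambda$-modules. Its component at the vertex $a$ is $\sV_a$. The counit $\pi^{-1}\sV(B)\otimes_{\pi^{-1}\Lambda}\cT\to B$ is an isomorphism, because this can be checked over affine open subsets, where it is the tilting equivalence \cite[Thm.~7.6]{HVdB}. So $\sV$ is fully faithful.

Let $\mathfrak r\subset\Lambda$ consist of the matrices whose diagonal entries lie in $\cJ$. Entries from $a$ to $b$ with $a<b$ lie in $\cJ$, so $\mathfrak r$ is a two-sided ideal, and $\Lambda/\mathfrak r=\cO_Z^{\,n+1}$. In a nonzero product of $n+1$ entries of $\mathfrak r$, not all factors can lower the vertex, so the product lies in $\cJ$. Hence for every $s$, some power of $\mathfrak r$ has all its entries in $\cJ^{s+n}$, and thus lies in $\cJ^s\Lambda$.

Now let $B$ lie in the intersection. As $\pi_*B=0$, it is supported on $E$. So the cohomology sheaves of $\sV(B)$ are coherent $\Lambda$-modules killed by a power of $\cJ$, and therefore by a power of $\mathfrak r$. They have finite filtrations whose factors are coherent sheaves $G$ on $Z$ placed at a single vertex $k$. Only vertices $k\notin\Sigma$ occur, and by \eqref{eq:dual} such a factor is isomorphic to $\sV(\Theta_kG)$. As $\sV$ is fully faithful, $B$ lies in the subcategory generated by these $\Theta_k(G)$.
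\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\,(2)]
The statement about generators is Proposition~\ref{prop:generation} for $\Sigma=\{0,n\}$.

To see that $\cK$ is not left admissible, fix a closed point $z\in Z$. For $B\in\ker\pi_*$ and $1\le a\le n$, let $\ell_a(B)$ be the alternating sum of the lengths of the cohomology sheaves of $\sV_a(B)$ at the generic point of $Z$, and put
\[
\mu_a(B)=\chi(B,\Theta_a\cO_z).
\]
This defines two homomorphisms $\ell,\mu\colon K_0(\ker\pi_*)\to\bbZ^n$. Let $e_1,\dots,e_n$ be the standard basis of $\bbZ^n$.

By \eqref{eq:dual} we have $\ell(\Theta_kG)=\rk(G)\,e_k$. The right adjoint of $\Theta_k$ sends $\Theta_a\cO_z$ to a complex supported at $z$, so $\mu(\Theta_kG)=\rk(G)\,\mu(\Theta_k\cO_Z)$. The objects $\Theta_kG$ with $k\ge1$ generate $\ker\pi_*$ by Proposition~\ref{prop:generation}. Hence $\mu=g\circ\ell$ for an endomorphism $g$ of $\bbZ^n$.

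For $1\le b\le n$, let $W_b\in\ker\pi_*$ be the cone of the counit $\pi^*\cJ^b\to\cO(b)$. Since $\Theta_a\cO_z\in\ker\pi_*$, we get
\[
\mu_a(W_b)=\chi(\cO(b),\Theta_a\cO_z)=\chi(X,\sV_b\Theta_a\cO_z)=\delta_{ab}.
\]
So $\mu(W_b)=e_b$. In particular $g$ is surjective, and hence bijective. By \eqref{eq:push} and the projection formula, $\sV_n(W_n)$ is the cone of a map $\cJ^n\to\cO_X$. This map is the inclusion, as one sees over $X\setminus Z$. Therefore
\[
\ell_n(W_n)=\binom{c+n-1}{c}=\binom{2n}{n+1}.
\]

Suppose now that a triangle \eqref{eq:approx} exists for $B_0=\Theta_n\cO_Z$. Then $B\in\ker\pi_*$, and $\ell_n(B)=1$ because $\sV_nK=0$. For $1\le a<n$ we have $\Theta_a\cO_z\in\cK$, so $\mu_a(B)=0$. Thus $\mu(B)=d\,\mu(W_n)$ for some $d\in\bbZ$. As $g$ is injective, $\ell(B)=d\,\ell(W_n)$, and the last coordinate gives
\[
1=d\binom{2n}{n+1}.
\]
This is impossible for $n\ge2$.
\end{proof}

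\begin{remark}
When $Z$ is a point, the generators in Theorem~\ref{thm:D}\,(2) reduce to the $c-2$ objects $i_*\Omega_q^k(k)$ proposed in \cite[\S3.5]{HM}. For larger centres the conjecture has to be read with coefficients in $\Db(Z)$, as the blowup of a product $Z\times Y$ along $Z\times\{y\}$ shows.
\end{remark}

\begin{thebibliography}{HVdB07}

\bibitem[AG26]{AG} F.~Abell\'an and J.~G\"odicke, \emph{Sphericalization and the universal spherical adjunction}, arXiv:2605.15037.

\bibitem[Add16]{Add} N.~Addington, \emph{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. 3 (2016).

\bibitem[AL17]{AL17} R.~Anno and T.~Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. 19 (2017).

\bibitem[AL19]{AL19} R.~Anno and T.~Logvinenko, \emph{$\bbP^n$-functors}, arXiv:1905.05740.

\bibitem[Bon13]{Bon} A.~Bondal, \emph{Operations on t-structures and perverse coherent sheaves}, Izv. Math. 77 (2013).

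\bibitem[BK90]{BK} A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. 35 (1990).

\bibitem[BVdB03]{BVdB} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).

\bibitem[Cau12]{Cau} S.~Cautis, \emph{Flops and about: a guide}, in: Derived categories in algebraic geometry, Eur. Math. Soc., 2012.

\bibitem[Chr20]{Chr} M.~Christ, \emph{Spherical monadic adjunctions of stable infinity categories}, arXiv:2010.05294.

\bibitem[DKS23]{DKS} T.~Dyckerhoff, M.~Kapranov and V.~Schechtman, \emph{N-spherical functors and categorification of Euler's continuants}, arXiv:2306.13350.

\bibitem[ES09]{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009).

\bibitem[Gra13]{Gra} J.~Grant, \emph{Derived autoequivalences from periodic algebras}, Proc. Lond. Math. Soc. 106 (2013).

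\bibitem[GSS03]{GSS} E.~L.~Green, N.~Snashall and \O.~Solberg, \emph{The Hochschild cohomology ring of a selfinjective algebra of finite representation type}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem[HVdB07]{HVdB} L.~Hille and M.~Van den Bergh, \emph{Fourier--Mukai transforms}, in: Handbook of tilting theory, Cambridge Univ. Press, 2007.

\bibitem[HKP16]{HKP} A.~Hochenegger, M.~Kalck and D.~Ploog, \emph{Spherical subcategories in algebraic geometry}, Math. Nachr. 289 (2016).

\bibitem[HK19]{HK} A.~Hochenegger and A.~Krug, \emph{Formality of $\bbP$-objects}, Compos. Math. 155 (2019).

\bibitem[HM20]{HM} A.~Hochenegger and C.~Meachan, \emph{Frobenius and spherical codomains and neighbourhoods}, Doc. Math. 25 (2020); arXiv:2001.04774.

\bibitem[KK15]{KK} D.~Kaledin and A.~Kuznetsov, \emph{Refined blowups}, Math. Res. Lett. 22 (2015).

\bibitem[KO15]{KO} K.~Kawatani and S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00564.

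\bibitem[Kra10]{Kra} H.~Krause, \emph{Localization theory for triangulated categories}, in: Triangulated categories, Cambridge Univ. Press, 2010.

\bibitem[KPS18]{KPS} A.~Krug, D.~Ploog and P.~Sosna, \emph{Derived categories of resolutions of cyclic quotient singularities}, Q. J. Math. 69 (2018).

\bibitem[Nee01]{Nee} A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. 148, Princeton Univ. Press, 2001.

\end{thebibliography}

\end{document}
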